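\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[left=2.25cm,right=2.25cm,top=2cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{definition*}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}}

\begin{document}
\title{Designing Social Learning Revisited:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper re-examines the main theorem of \citet{SS}, according to which altruistic reviewers with commitment power pool moderate experiences and reveal all others. We show that the theorem is false as stated: it fails for normally distributed utilities whenever consumers are patient enough. We give a short proof of its full conclusion when welfare is convex in the public belief above the purchase threshold, and we derive this convexity from a condition on primitives. With normal utilities, convexity is also necessary. Existence of equilibrium, payoff equivalence and the optimality of some noise hold with no additional assumption.
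\end{abstract}

\section{Introduction}\label{sec:int}

A purchase of an unfamiliar product generates information that benefits later consumers. A selfish buyer ignores this benefit, but an altruistic reviewer does not. The reviewer may therefore want to blur a mildly disappointing experience, so that the next consumer gives the product another try. What should her review reveal?

\citet[Theorem 1]{SS} give a sharp answer. They state that a reviewer with commitment power pools an interval of posteriors around the purchase threshold and reveals every other posterior, for any discount factor and any utility distributions admitted by their model. Their proof takes six lemmas and eleven steps. This paper asks how simply the result can be proved.

Our first finding is that \emph{it cannot be proved at full strength, because it is false}. With normal utilities, the specification of their own example, it fails for every discount factor close enough to one (Theorem~\ref{thm:false}). The original proof relies on a lemma asserting that welfare is convex in the public belief above the threshold. When consumers are patient it is not, and a reviewer strictly gains by merging some posteriors that she was supposed to reveal.

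Our second finding is that when convexity holds, the whole theorem has a short proof (Theorem~\ref{thm:main}). One chord and one application of Jensen's inequality replace the first ten of the eleven steps. We also prove convexity from a condition on primitives. For normal utilities with standard deviation $\sigma$ and means $L<H$, the condition holds whenever the discount factor is at most $1-\exp\bigl(-\frac{H-L}{\sqrt2\,\sigma}\bigr)$.

Finally, the central economic message of \citet{SS} survives under their original assumptions. An equilibrium exists, all equilibria are payoff-equivalent, and reviewers always induce some purchases that a fully informed successor would decline (Proposition~\ref{prop:general}).

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:mod} sets up the model. Section~\ref{sec:one} solves the problem of a single reviewer, and Section~\ref{sec:inf} applies the solution to the infinite horizon. Section~\ref{sec:pat} presents the counterexample and the results that survive it, and Section~\ref{sec:con} lists open questions. The Appendix contains the proofs, which use no result of \citet{SS}.

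\section{Literature Review}\label{sec:lit}

The problem of inducing myopic agents to experiment was studied by \citet{KMP} and \citet{CH}, whose designer retains whatever she does not disclose. In \citet{SS}, undisclosed information is lost. The model and the form of the solution are theirs. So are three ingredients that we reuse: a contraction argument in the manner of \citet{Bla}, the first-order condition for the cutoffs, and the observation that a small pool has a first-order benefit and a second-order cost. We know of no other proof of their theorem and no earlier correction.\footnote{Our statements about \citet{SS}, including the numbering of results, refer to the arXiv text.} \citet{BV} obtain polarized disclosure in a three-period model with verifiable reviews, to which our counterexample does not apply.

Each reviewer faces a Bayesian persuasion problem (\citet{KG}) in which only a posterior mean matters. We verify optimality by placing a concave function below the objective. This is the price-function method of \citet{DM}, which is closely related to the duality approach of \citet{Kol}. We need only its elementary direction, and we construct the function explicitly. The device of following the likelihood ratio as a martingale conditional on one state is familiar from \citet{SmSo}.

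\section{The Model}\label{sec:mod}

\subsection{Primitives}

We consider the infinite-horizon commitment model of \citet{SS}, with discount factor $\beta\in(0,1)$. Throughout, $\eps:=1-\beta$.

\paragraph{Product.} A product of unknown quality $\theta\in\{L,H\}$ sells at price $c\in(L,H)$. Given $\theta$, purchases yield independent utilities $v$ with mean $\theta$ and density $f_\theta$. The two densities are positive, bounded and continuously differentiable on a common open interval. On that interval $f_H/f_L$ increases strictly from $0$ to $\infty$.

\paragraph{Consumers.} One consumer arrives in each period $t$. She reads the past reviews, forms the public belief $p_t$ that $\theta=H$, and buys if and only if $p_t\geqslant\bar p:=\frac{c-L}{H-L}$. If she does not buy, the belief stays where it is.

\paragraph{Reviews.} Before consuming, a buyer publicly commits to a \emph{rule}: a Borel, possibly random, map from her private posterior $b_t$ to a message $m$. Later consumers interpret $m$ by Bayes' rule. She chooses the rule to maximize the expected discounted sum of their net utilities.

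\subsection{State Variables and Strategies}

At $p=1$ all rules are equivalent, so we restrict attention to $p<1$. We measure beliefs by the normalized odds
\[
x:=\frac{p\,(H-c)}{(1-p)(c-L)},
\]
so that a consumer buys if and only if $x\geqslant1$. Her expected net utility is $(1-p)(c-L)(x-1)^+$.

From now on, \emph{$\Prob$ and $\E$ are conditional on $\theta=L$}, and $\E[\,\cdot\,;A]$ denotes the integral over the event $A$. The likelihood ratio $Z:=f_H(v)/f_L(v)$ has mean one, no atoms and full support on $(0,\infty)$. At state $x\geqslant1$, the reviewer's private odds and the next public odds are
\[
X:=xZ\qquad\text{and}\qquad Y:=\E[X\mid m].
\]
We regard a rule as a random map from $Z$ to messages. The same rule, used at state $\tau x$, then induces $\tau Y$.

A \emph{strategy} assigns a rule to each $x\geqslant 1$ in a Borel way. Let $W(p)$ be the expected discounted sum of net utilities that it generates from belief $p_0=p$. By Bayes' rule, the unconditional mean of $(1-p_n)(x_n-1)^+$ is $(1-p)\,\E(x_n-1)^+$. Since $\E x_n=x$ and $(y-1)^+=y-\min\{y,1\}$,
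\begin{equation}\label{eq:W}
W(p)=\frac{(1-p)(c-L)}{\eps}\,\bigl[x-R(x)\bigr],
\qquad
R(x):=\eps\,\E\sum_{n\geqslant0}\beta^n\min\{x_n,1\}\in[0,1].
\end{equation}
We call $R$ the \emph{regret} of the strategy, since it measures the welfare lost relative to knowing $\theta$. The transformation in \eqref{eq:W} matches affine functions of $x$ with affine functions of $p$. Hence $W$ is convex on $[\bar p,1)$ if and only if $R$ is concave on $[1,\infty)$.

\subsection{The Reviewer's Problem and Equilibrium Definitions}

An \emph{equilibrium} (a stationary Markov perfect equilibrium with commitment) is a strategy whose rule is optimal at every state, given that all later reviewers follow the strategy. Two equilibria are \emph{payoff-equivalent} if they have the same $W$.

By the change of measure used in \eqref{eq:W}, a reviewer whose successors have regret $R$ obtains $(1-p)(c-L)[x-\E R(Y)]/\eps$. She therefore solves
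\[
J_R(x):=\inf_{\text{rules}}\E R(Y).
\]
The associated Bellman operator is
\begin{equation}\label{eq:T}
TR(x):=\begin{cases}x,&x<1,\\ \eps+\beta J_R(x),&x\geqslant1.\end{cases}
\end{equation}
Let $\mathcal R$ be the set of functions $R$ such that $R(y)=y$ on $(0,1)$ and, on $[1,\infty)$,
\[
\eps\leqslant R\leqslant1,\qquad R\text{ is nondecreasing},\qquad \frac{R(y)-\eps}{y}\text{ is nonincreasing}.
\]
The two monotonicity properties make $R$ continuous on $[1,\infty)$. Lemma~\ref{lem:bellman} in the Appendix shows that $T$ has a unique fixed point $R^*\in\mathcal R$, and that $R^*$ is the regret of every equilibrium.

\begin{definition*}
A \emph{cutoff rule} at state $x$ is given by $0<l<1<r<\infty$ with $\E[X-1;\,l\leqslant X\leqslant r]=0$. It sends a single message when $X\in[l,r]$ and reveals $X$ otherwise. The model has the \emph{cutoff property} if exactly one equilibrium uses a cutoff rule at every $x\geqslant1$, and every other equilibrium is payoff-equivalent to it.
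\end{definition*}

In terms of beliefs, a cutoff rule pools an interval $[l(p),r(p)]$, with $0<l(p)<\bar p<r(p)<1$, into a message that induces exactly $\bar p$. Theorem~1 of \citet{SS} is the assertion that the model always has the cutoff property.

\section{One-Period Problem}\label{sec:one}

This section solves the problem of one reviewer who faces a concave continuation regret.

\begin{proposition}\label{prop:one}
Let $R\in\mathcal R$ be concave on $[1,\infty)$, with $R(1)<1$. At each $x\geqslant1$, exactly one cutoff rule attains $J_R(x)$. Its cutoffs are Borel in $x$ and satisfy $l\geqslant\eps$, and the points $(l,l)$, $(1,R(1))$ and $(r,R(r))$ are collinear.
\end{proposition}

The graph of $R$ follows the diagonal up to $1$, jumps down there, and is concave afterwards. Draw its chord from $1$ to $r$, and extend the chord to the left until it meets the diagonal at $l$. Replacing $R$ by this segment on $[l,r]$ gives a concave function $\psi\leqslant R$. Every rule therefore satisfies
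\begin{equation}\label{eq:jensen}
\E R(Y)\geqslant\E\psi(Y)\geqslant\E\psi(X).
\end{equation}
Now move $r$ until the mean of $X$ on $[l,r]$ is $1$. The resulting cutoff rule turns both inequalities into equalities, so it is optimal.

\section{Infinite-Horizon Model}\label{sec:inf}

To apply Proposition~\ref{prop:one} in equilibrium, we need $R^*$ to be concave. Concavity is not automatic, because a change in the public belief forces the reviewer to change the set of experiences she pools. The following assumption limits the size of that adjustment. For $0<\alpha<\gamma$, let $M(\alpha,\gamma):=\E[Z\mid\alpha\leqslant Z\leqslant\gamma]$.

\begin{assumption*}[E]
$Z$ has a continuous positive density $h$, and
\[
\eta(\alpha,\gamma):=\frac{d}{d\tau}\ln M(\tau\alpha,\tau\gamma)\Big|_{\tau=1}>\frac12
\]
whenever $M(\alpha,\gamma)<1$ and $\alpha\geqslant(1-\beta)M(\alpha,\gamma)$.
\end{assumption*}

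In words, raising both ends of a pool by one percent raises its mean by more than half a percent. The smaller $\beta$ is, the fewer pools have to be checked.

\begin{theorem}\label{thm:main}
If $R^*$ is concave on $[1,\infty)$, then the model has the cutoff property. Under Assumption~(E), $R^*$ is concave on $[1,\infty)$.
\end{theorem}

\begin{corollary}\label{cor:normal}
Let $v\sim\mathcal N(\theta,\sigma^2)$ and $s:=(H-L)/\sigma$. If $\beta\leqslant1-e^{-s/\sqrt2}$, then the model has the cutoff property.
\end{corollary}

For example, the corollary covers $\beta\leqslant0.5$ when $s=1$ and $\beta\leqslant0.94$ when $s=4$.

\section{Patient Consumers}\label{sec:pat}

\subsection{A Counterexample}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be dropped. Let $G$ be the c.d.f.\ of $Z$.

\begin{assumption*}[T]
For every $k\in(0,1)$, $G(kz)/G(z)\to0$ as $z\downarrow0$.
\end{assumption*}

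Normal utilities satisfy all the assumptions of Section~\ref{sec:mod}. They also satisfy (T) for every $\sigma$. Indeed, $\ln Z\sim\mathcal N(-s^2/2,s^2)$, and the standard normal c.d.f.\ obeys $\Phi(u-d)/\Phi(u)\to0$ as $u\to-\infty$ for each $d>0$.

\begin{theorem}\label{thm:false}
Suppose that (T) holds.
\begin{enumerate}
\item The model has the cutoff property if and only if $R^*$ is concave on $[1,\infty)$.
\item There exist $\beta_0<1$ and $x_0<\infty$ such that, for every $\beta\in(\beta_0,1)$, no equilibrium uses a cutoff rule at any state $x>x_0$.
\end{enumerate}
In particular, Theorem~1 of \citet{SS} is false for normal utilities and $\beta$ close to one.
\end{theorem}

The failure occurs on the path of play. From any $x\geqslant1$, a cutoff rule leads to a state above $x_0$ with positive probability.

For intuition, note that patient reviewers almost never abandon the product. The excess regret $D(x):=[R^*(x)-R^*(1)]/\eps$ is then roughly the expected time needed to bring the odds of a bad product down to the threshold. From any $x>1$ this takes at least one period. When $x$ is close to $1$ it takes barely more, because the reviewer can pool everything except some exceptionally good experiences, whose probability is $o(x-1)$. From $x=3$ it takes appreciably longer. Thus $D$ rises steeply to about $1$, flattens out, and then rises again, so it is not concave. At a high public belief, a cutoff rule reveals the posteriors in this range, and merging some of them is strictly better.

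This also locates the error in the original proof. Lemma~7 of \citet{SS} claims that a reviewer with posterior $b\geqslant\bar p$ weakly prefers inducing $b$ to inducing any other belief above $\bar p$, and deduces that $W$ is convex there. The reason given is that a successor with belief $b$ shares the reviewer's objective. However, the induced belief also determines which purchases later consumers can be persuaded to make, so a successor with a different belief optimizes over a different feasible set. By Theorem~\ref{thm:false}, the lemma does not hold in general.

\subsection{What Holds in General}

The next result uses neither (E) nor (T), and holds for every $\beta\in(0,1)$.

\begin{proposition}\label{prop:general}
An equilibrium exists, and all equilibria are payoff-equivalent. In any equilibrium and at any $x\geqslant1$, there is $l\in[1-\beta,1)$ such that, almost surely, the next consumer buys if and only if $X\geqslant l$.
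\end{proposition}

Thus sufficiently bad experiences stop the market, and nothing is lost by revealing them. Mildly bad experiences are always pooled with good ones, so full revelation is never optimal. What can fail is the claim that a single pool at $\bar p$, with full revelation above it, is enough.

\section{Conclusion}\label{sec:con}

The characterization of \citet{SS} follows from a short geometric argument whenever welfare is convex above the purchase threshold. With normal utilities it holds for low discount factors and fails for high ones. We have not determined the exact set of discount factors for which it holds, or how patient reviewers group the experiences that lead to a purchase. Nor have we examined the three-period and cheap talk results of that paper.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand\thesubsection{A.\arabic{subsection}}

\subsection{Supplementary Lemma}

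\begin{lemma}\label{lem:bellman}
If $R\in\mathcal R$, then $TR\in\mathcal R$ and $TR(1)<1$. The iterates $T^nR$ converge uniformly to the unique fixed point $R^*\in\mathcal R$ of $T$. A strategy is an equilibrium if and only if it attains $J_{R^*}(x)$ at every $x\geqslant1$, and in that case its regret is $R^*$.
\end{lemma}

\begin{proof}
Clearly $\eps\leqslant TR\leqslant1$ on $[1,\infty)$. Full revelation gives $J_R(1)\leqslant\E\min\{Z,1\}<1$, so $TR(1)<1$. The ratio $R(y)/y$ is nonincreasing on all of $(0,\infty)$. Using the same rule at $x$ and at $\tau x$ therefore gives $J_R(\tau x)\leqslant\tau J_R(x)$ for $\tau,x\geqslant1$. Hence $(TR(x)-\eps)/x$ is nonincreasing.

To see that $J_R$ is nondecreasing, let $1\leqslant x'<x$. Take a rule that induces $Y$ at $x$, and hence $Y'=x'Y/x$ at $x'$. Since $\E Y'\geqslant1$, there is $\pi\in[0,1]$ with
\[
\pi\,\E[Y'-1;\,Y'\geqslant1]=\E[1-Y';\,Y'<1\leqslant Y].
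\]
At $x'$, modify the rule by sending one new message on $\{Y'<1\leqslant Y\}$, and also with independent probability $\pi$ on $\{Y'\geqslant1\}$. This message induces odds $1$. The new public odds $Y''$ satisfy either $Y''\leqslant Y<1$ or $1\leqslant Y''\leqslant Y$. So $R(Y'')\leqslant R(Y)$, which gives $J_R(x')\leqslant J_R(x)$.

The operator $T$ contracts sup-norm distances between bounded Borel functions by the factor $\beta$. The set $\mathcal R$ is nonempty and closed under uniform limits, so Banach's theorem gives $R^*$. Similarly, the regret of a strategy is the unique bounded Borel fixed point of the operator obtained by using that strategy in place of the infimum in \eqref{eq:T}. The regret of an equilibrium is thus a fixed point of $T$, so it equals $R^*$ and the equilibrium attains $J_{R^*}$. Conversely, a strategy that attains $J_{R^*}$ has regret $R^*$, and so is an equilibrium.
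\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

\step{1}{Construction of the cutoffs.}
Let $a:=R(1)<1$. For $r>1$ put
\[
\lambda(r):=\frac{R(r)-a}{r-1},\qquad l(r):=\frac{a-\lambda(r)}{1-\lambda(r)},
\]
so that the line $y\mapsto a+\lambda(r)(y-1)$ meets the diagonal at $l(r)$. Since $R\in\mathcal R$, we have $0\leqslant\lambda(r)\leqslant a-\eps$, and hence $\eps\leqslant l(r)\leqslant a$. By concavity $\lambda$ is continuous and nonincreasing, so $l$ is continuous and nondecreasing. Therefore
\[
g(r):=\E[X-1;\,l(r)\leqslant X\leqslant r]
\]
is continuous and strictly increasing. It is negative near $r=1$ because $l(r)\leqslant a<1$. Its limit at infinity is at least $x-1+\E[1-X;\,X<\eps]>0$. Let $r$ be its unique zero, and let $l:=l(r)$ and $\lambda:=\lambda(r)$. The cutoffs are Borel in $x$, because $r<y$ if and only if $g(y)>0$, and $g(y)$ is continuous in $x$.

\step{2}{Optimality and uniqueness.}
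Let $\psi(y):=a+\lambda(y-1)$ on $[l,r]$ and $\psi:=R$ elsewhere. Then $\psi$ is concave, since it is continuous and $1>\lambda\geqslant R'(r+)$. Also $\psi\leqslant R$, strictly on $(l,1)$. So \eqref{eq:jensen} holds for every rule, by Jensen's inequality. The cutoff rule $[l,r]$ induces only odds at which $\psi=R$, and pools only where $\psi$ is affine. It thus attains $J_R(x)=\E\psi(X)$.

Any other cutoff rule has a lower cutoff $l'\neq l$, since the lower cutoff determines the upper one. If $l'>l$, the rule reveals odds in $(l,l')$, and the first inequality in \eqref{eq:jensen} is strict. If $l'<l$, it pools across the kink of $\psi$ at $l$, and the second is strict. \qed

\subsection{Proofs for Section \ref{sec:inf}}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
By Lemma~\ref{lem:bellman}, $R^*(1)<1$. If $R^*$ is concave on $[1,\infty)$, Proposition~\ref{prop:one} gives exactly one strategy that consists of cutoff rules and attains $J_{R^*}$. The cutoff property then follows from Lemma~\ref{lem:bellman}.

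Now assume (E). It suffices to show that $J_R$ is concave for every $R$ as in Proposition~\ref{prop:one}. Indeed, start from the member of $\mathcal R$ that equals $\eps$ on $[1,\infty)$. All its iterates under $T$ are then concave on $[1,\infty)$, and so is their limit $R^*$.

\step{1}{Near each $\hat x>1$, $J_R$ lies below a concave function that touches it at $\hat x$.}
Take $l,r,\lambda,\psi$ from the proof of Proposition~\ref{prop:one} at $\hat x$. Put $\kappa_1:=1-\lambda>0$ and $\kappa_2:=\lambda-R'(r+)\geqslant0$, and let
\[
\rho(y):=\bigl[R(r)+R'(r+)(y-r)-R(y)\bigr]\,\mathbf 1\{y>r\}.
\]
The function $\rho$ is convex and $\rho(y)=o(|y-r|)$ as $y\to r$. Moreover,
\begin{align}
\psi(y)&=y-\kappa_1(y-l)^+-\kappa_2(y-r)^+-\rho(y)&&\text{for }y>0,\notag\\
R(y)&\leqslant y-\kappa_1(y-l)-\kappa_2(y-r)-\rho(y)&&\text{for }y\geqslant1.\label{eq:tangent}
\end{align}
The right side of \eqref{eq:tangent} is a tangent to $R$ for $y\leqslant r$, and equals $R$ for $y>r$. With $\alpha:=l/\hat x$ and $\gamma:=r/\hat x$, define
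\[
A(x):=x-\kappa_1\E[xZ-l;\,Z>\alpha]-\kappa_2\E[xZ-r;\,Z>\gamma]-\E\rho(xZ).
\]
Then $A$ is concave and $A(\hat x)=\E\psi(\hat xZ)=J_R(\hat x)$.

Since $M(\alpha,\gamma)=1/\hat x<1$ and $l\geqslant\eps$, Assumption~(E) gives $\eta:=\eta(\alpha,\gamma)>\frac12$. For $\tau=1+\delta$ near $1$, put
\[
x:=1/M(\tau\alpha,\tau\gamma)=\hat x\,\bigl(1-\eta\delta+o(\delta)\bigr).
\]
These states cover a neighborhood of $\hat x$. At state $x$, pooling $Z\in[\tau\alpha,\tau\gamma]$ and revealing the rest is a cutoff rule. Below the pool, $R(Y)=xZ$. On the pool, $R(Y)=R(1)$ is the conditional mean of $xZ-\kappa_1(xZ-l)$. Above the pool, \eqref{eq:tangent} applies. Hence
\[
J_R(x)-A(x)\leqslant\kappa_1\int_\alpha^{\tau\alpha}(xz-l)h(z)\,dz+\kappa_2\int_\gamma^{\tau\gamma}(xz-r)h(z)\,dz+\E[\rho(xZ);\,Z\leqslant\tau\gamma].
\]
The last term is $o(\delta^2)$, because its integrand is $o(\delta)$ and vanishes outside an interval of length $O(\delta)$. After the substitution $z=\alpha(1+u)$, the first integral equals
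\[
\hat x\alpha^2h(\alpha)\int_0^\delta(u-\eta\delta)\,du+o(\delta^2),
\]
and the second has the same form with $\gamma$ in place of $\alpha$. Therefore
\[
J_R(x)-A(x)\leqslant\hat x\bigl[\kappa_1\alpha^2h(\alpha)+\kappa_2\gamma^2h(\gamma)\bigr]\bigl(\tfrac12-\eta\bigr)\delta^2+o(\delta^2),
\]
which is nonpositive for small $|\delta|$.

\step{2}{$J_R$ is concave.}
By Lemma~\ref{lem:bellman}, $J_R$ is continuous. If it were not concave, the difference between $J_R$ and one of its chords would have a negative minimum between the chord's endpoints. Let $\hat x$ be the largest minimizer. By Step~1, near $\hat x$ the difference lies below an affine function that touches it at $\hat x$. This affine function has a local minimum at $\hat x$, so it is constant. The difference is then constant near $\hat x$, contradicting the choice of $\hat x$. \qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:normal}.}
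We verify (E). Take $\alpha,\gamma$ as in that assumption, and put $x:=1/M(\alpha,\gamma)>1$, $l:=x\alpha\geqslant\eps$ and $r:=x\gamma$. Since $\ln Z\sim\mathcal N(-s^2/2,s^2)$, the density of $Z/\tau$ is proportional to $h(z)z^{-(\ln\tau)/s^2}$. Differentiating $M(\tau\alpha,\tau\gamma)=\tau\,\E[Z/\tau\mid\alpha\leqslant Z/\tau\leqslant\gamma]$ therefore gives
\begin{equation}\label{eq:eta}
\eta(\alpha,\gamma)=1-s^{-2}\,\E[(X-1)\ln X\mid l\leqslant X\leqslant r].
\end{equation}
Next, $\E[X-1;\,l\leqslant X\leqslant1/l]$ is a positive multiple of
\[
\int_{\ln l}^{-\ln l}\sinh(u/2)\,e^{-u^2/(2s^2)}\,x^{u/s^2}\,du,
\]
which is positive, as one sees by pairing $u$ with $-u$. So $r<1/l$, and almost surely on the pool $|\ln X|<-\ln\eps\leqslant s/\sqrt2$. Finally, $(y-1)\ln y\leqslant\frac{y+1}{2}(\ln y)^2$ for all $y>0$, because $|\tanh u|\leqslant|u|$. Since $X$ has mean one on the pool, the expectation in \eqref{eq:eta} is less than $s^2/2$. Hence $\eta>\frac12$. \qed

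\subsection{Proofs for Section \ref{sec:pat}}

\noindent\textbf{Proof of Theorem \ref{thm:false}.}
For $x>1$, let $\bar r=\bar r(x)>1$ be the unique solution of
\begin{equation}\label{eq:rbar}
\E[X-1;\,X\leqslant\bar r]=0,\qquad\text{equivalently}\qquad\E[X-1;\,X>\bar r]=x-1.
\end{equation}
It does not depend on $\beta$. Every cutoff rule at $x$ has $r<\bar r(x)$, since $\E[X-1;\,X\leqslant r]<0$.

As $x\downarrow1$ we have $\bar r(x)\to\infty$, because $x-1\geqslant\E[Z-1;\,Z>\bar r]$. As $x\to\infty$ we have $\bar r(x)\to1$. Indeed, fix $y>1$. By (T), the law of $X$ given $X\leqslant y$ converges to the point mass at $y$, so eventually $\E[X-1;\,X\leqslant y]>0$.

\step{1}{If $R^*$ is not concave on $(\bar r(x),\infty)$, then no cutoff rule attains $J_{R^*}(x)$.}
Take $y_1,y_2>\bar r(x)$ and $w\in(0,1)$ with
\[
R^*\bigl(wy_1+(1-w)y_2\bigr)<wR^*(y_1)+(1-w)R^*(y_2).
\]
A cutoff rule reveals $X$ near both points. Choose small intervals around $y_1$ and $y_2$ whose probabilities are in the ratio $w:(1-w)$, and merge them into one message. By continuity of $R^*$, this strictly lowers $\E R^*(Y)$ when the intervals are small enough.

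Since $\bar r(x)\to1$, the cutoff property forces $R^*$ to be concave on $(1,\infty)$, and by continuity on $[1,\infty)$. Together with Theorem~\ref{thm:main}, this proves part~1.

For part~2, put $a:=R^*(1)\in(0,1)$ and $D:=(R^*-a)/\eps$, both of which depend on $\beta$. Then $D(y)=(y-a)/\eps$ for $y<1$, $D(1)=0$, and $D$ is nondecreasing on $[1,\infty)$. The equation $R^*=TR^*$ becomes
\begin{equation}\label{eq:D}
D(x)=1-a+\beta\inf_{\text{rules}}\E D(Y),\qquad x\geqslant1.
\end{equation}

\step{2}{$D(x)\leqslant1+o(x-1)$ as $x\downarrow1$, uniformly in $\beta$.}
At $x>1$, pool $\{X\leqslant\bar r\}$ and reveal the rest. The pool induces odds $1$, so \eqref{eq:D} gives
\begin{equation}\label{eq:upper}
D(x)\leqslant1+\E[D(X);\,X>\bar r].
\end{equation}
Let $K:=\sup_{y\geqslant1}D(y)/\sqrt y$, which is finite and nonnegative. By \eqref{eq:upper}, $K\leqslant1+K\,\E\sqrt Z$. Since $\E\sqrt Z<1$, we get $K\leqslant C:=1/(1-\E\sqrt Z)$, a constant independent of $\beta$. The function $\sqrt y/(y-1)$ decreases on $(1,\infty)$, so \eqref{eq:upper} and \eqref{eq:rbar} yield
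\[
D(x)\leqslant1+C\,\E\bigl[\sqrt X;\,X>\bar r\bigr]\leqslant1+C\,\frac{\sqrt{\bar r}}{\bar r-1}\,(x-1).
\]
The claim follows because $\bar r(x)\to\infty$.

\step{3}{$\liminf_{\beta\to1}D(x)\geqslant1$ for each $x>1$.}
At state $1$, reveal $Z$ when $Z<a$ and pool the rest. The pool induces odds above $1$, so it contributes at most $C\,\E\sqrt Y\leqslant C$ to $\E D(Y)$. By \eqref{eq:D},
\[
0=D(1)\leqslant1+\beta\bigl[C-\E(a-Z)^+/\eps\bigr].
\]
Thus $\int_0^aG(z)\,dz=\E(a-Z)^+=O(\eps)$ as $\beta\to1$. Since $Z$ has full support, $a\to0$. For fixed $x>1$, Assumption~(T) then gives
\[
\E(a-X)^+=\int_0^aG(z/x)\,dz=o(\eps).
\]
Every rule has $\E[D(Y);\,Y<1]\geqslant-\E(a-Y)^+/\eps\geqslant-\E(a-X)^+/\eps$, by Jensen's inequality. So \eqref{eq:D} implies
\begin{equation}\label{eq:lower}
D(x)\geqslant1-o(1)+\beta\inf_{\text{rules}}\E[D(Y);\,Y\geqslant1]\qquad\text{as }\beta\to1.
\end{equation}
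The last term is nonnegative, which proves the claim.

\step{4}{$\liminf_{\beta\to1}D(3)\geqslant1+\pi_0$ for some $\pi_0>0$.}
At $x=3$, every rule satisfies $3=\E Y\leqslant2+\E[3Z;\,Y\geqslant2]$. Since $Z$ is integrable, it follows that $\Prob(Y\geqslant2)\geqslant\pi_0$ for some $\pi_0>0$ that depends only on $G$. The infimum in \eqref{eq:lower} is then at least $\pi_0D(2)$, and Step~3 applies to $D(2)$.

\step{5}{Concavity fails for all $\beta$ close to $1$.}
By Step~2, fix $\delta\in(0,1)$ such that $D(1+2\delta)\leqslant1+\pi_0\delta/4$ for all $\beta$. Write $1+2\delta=(1-w)(1+\delta)+3w$, where $w=\delta/(2-\delta)>\delta/2$. By Steps~3 and~4,
\[
\liminf_{\beta\to1}\bigl[(1-w)D(1+\delta)+wD(3)\bigr]\geqslant1+w\pi_0>1+\pi_0\delta/4.
\]
Hence there is $\beta_0<1$ such that $R^*$ is not concave on $[1+\delta,3]$ for any $\beta\in(\beta_0,1)$. Choose $x_0>1$ so that $\bar r(x)<1+\delta$ for all $x>x_0$. Step~1 and Lemma~\ref{lem:bellman} now give part~2. \qed

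\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:general}.}
Payoff equivalence is part of Lemma~\ref{lem:bellman}.

\step{1}{An equilibrium exists.}
We use two standard facts (\citet[Proposition~7.33 and Corollary~7.27.1]{BS}). First, an upper semicontinuous function on a closed subset of a product of two compact metric spaces can be maximized over each nonempty section by a Borel selection. Second, a Borel family of probability laws on $[0,1]^2$ admits jointly Borel conditional distributions.

Define $W^*$ from $R^*$ by \eqref{eq:W}, with $W^*(0)=0$ and $W^*(1)=(H-c)/\eps$. It is zero below $\bar p$, and nonnegative and continuous on $[\bar p,1]$, so it is upper semicontinuous. Consider the pairs $(p,\nu)$ in which $p\in[\bar p,1]$ and $\nu$ is a law of $(b,q)\in[0,1]^2$ with two properties. Its first marginal is the unconditional law of the private posterior at $p$, and $\int(b-q)f(q)\,d\nu=0$ for all continuous $f$.

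These $\nu$ are exactly the unconditional joint laws of private and public posteriors that rules induce: given $\nu$, draw the message from the law of $q$ given $b$. The set of pairs is closed in the weak topology, since the law of $b$ is continuous in $p$. The reviewer's payoff $\int W^*(q)\,d\nu$ is upper semicontinuous. The two facts give a strategy that attains $J_{R^*}$ at every state, and by Lemma~\ref{lem:bellman} it is an equilibrium.

\medskip
For the remaining steps put $U(y):=y-R^*(y)$, so that an equilibrium rule maximizes $\E U(Y)$. We have $U=0$ below $1$. On $[1,\infty)$ we can write $U(y)=y\varphi(y)-\eps$, where $\varphi(y):=1-(R^*(y)-\eps)/y\in(0,1]$ is nondecreasing. So $U$ is strictly increasing there, with $U(1)>0$. Fix an optimal rule and let $B:=\{Y\geqslant1\}$. Since $\E Y\geqslant1$, we have $\Prob(B)>0$. Choose $l\in[0,\infty)$ with $\Prob(X\geqslant l)=\Prob(B)$.

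\step{2}{$B=\{X\geqslant l\}$ almost surely.}
Otherwise the events $B\cap\{X<l\}$ and $B^c\cap\{X\geqslant l\}$ have the same positive probability. On each of them, redraw the message from the distribution it had on the other. The overall distribution of messages is unchanged. The messages that led to a purchase exchange values of $X$ below $l$ for values above $l$. The odds they induce therefore rise, strictly with positive probability, and $\E U(Y)$ strictly increases.

\step{3}{$l\geqslant\eps$.}
Otherwise reveal $X$ on $N:=\{l\leqslant X<\eps\}$ and leave the rest of the rule unchanged. This removes only values below $1$ from the messages that led to a purchase, so the new odds satisfy $Y'\geqslant Y$ on $B\setminus N$. Since $X\varphi(Y)<\eps$ on $N$,
\[
\E U(Y')=\E[X\varphi(Y')-\eps;\,B\setminus N]>\E[X\varphi(Y)-\eps;\,B]=\E U(Y).
\]

\step{4}{$l<1$.}
Otherwise let $N:=\{1-\delta<X<1\}$ for a small $\delta>0$, and put
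\[
\pi:=\frac{\E[1-X;\,N]}{\E[X-1;\,X\geqslant l]}=O(\delta)\,\Prob(N).
\]
Send one new message on $N$, and also with independent probability $\pi$ on $B$. It induces odds $1$, and the other messages sent on $B$ keep their odds. The gain is at least $U(1)\Prob(N)-\pi\,\E U(Y)$, which is positive for small $\delta$. This contradicts optimality. \qed

\end{document}
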